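\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mTh}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{keyLem}{Key-Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lb}{\mathcal{L}^N}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\rad}{\mathrm{rad}_M}
\newcommand{\inj}{\mathrm{inj}_M}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

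\begin{document}

\begin{center}
{\LARGE\bf Total Variation Flow of $BV$-Maps into\\[0.5ex] Riemannian Manifolds in Higher Dimensions}\footnote{AMS Subject Classification: 35K67, 35K51, 58E20, 49Q20.\\
Keywords: 1-harmonic flow, singular diffusion, manifold-valued $BV$-maps, existence of solution, pairing measure, varifold.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\bf Abstract.}
We study the gradient flow of the total variation of maps from a bounded Lipschitz domain of $\R^N$, $N\ge2$, into a Riemannian manifold, known as the \emph{1-harmonic flow}. For data of bounded variation and curved targets of dimension at least two, this system has so far been solved only in a hyperoctant of the sphere. We construct energy-dissipating solutions for a general target, under the Neumann or the Dirichlet condition, whenever the uniform distance from the datum to some continuous map is below the standard lower bound for the convexity radius. The solution is global if the data lie in a single ball of such a radius, for instance in any spherical cap smaller than a hemisphere. It is unique if the target is a Hadamard manifold. The proof has parallels with an argument of Nakayashiki and Shirakawa for total variations with unknown-dependent weights. It rests on a rigidity property of one-dimensional varifolds in the target.

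\section*{Introduction}

Fix an integer $N\ge2$ and a bounded Lipschitz domain $\Omega\subset\R^N$, with boundary $\Gamma$ and outer unit normal $n_\Gamma$. Let $M$ be a smooth, complete, connected Riemannian manifold without boundary, isometrically embedded as a closed subset of $\R^L$. We write $d$ for its geodesic distance, $\Pi_y$ for the orthogonal projection onto $T_yM$, and $\II$ for the second fundamental form. Let $\Gamma_D$ be either $\emptyset$ (the Neumann case) or $\Gamma$ (the Dirichlet case). Our subject is the following system for a map $u:[0,T]\times\Omega\to M$.
\medskip

\noindent(TV):
\[
\left\{\begin{aligned}
&\partial_tu=\Pi_u\dv\Bigl(\frac{Du}{|Du|}\Bigr)\ \text{ in }(0,T)\times\Omega,\\
&u=g\ \text{ on }(0,T)\times\Gamma_D,\qquad \frac{Du}{|Du|}\,n_\Gamma=0\ \text{ on }(0,T)\times(\Gamma\setminus\Gamma_D),\\
&u(0,\cdot)=u_0\ \text{ in }\Omega.
\end{aligned}\right.
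\]
This is the \emph{1-harmonic flow}, which is used to denoise manifold-valued data \cite{TSC}. Formally, it is the $L^2$-gradient flow of the energy
\begin{equation}\label{energy}
\F(u):=|D^du|(\Omega)+\int_{J_u}d(u^-,u^+)\,d\Hd+\int_{\Gamma_D}d(u_{|\Gamma},g)\,d\Hd ,
\end{equation}
where $D^du$ is the diffuse part of $Du$, $J_u$ is the jump set, and $u_{|\Gamma}$ is the trace. The natural class of data is therefore $BV(\Omega;M)$. With $Z=Du/|Du|$, the equation reads
\begin{equation}\label{reaction}
\partial_tu=\dv Z-\II_u(Z,Z)\,|Du| .
\end{equation}
The last term is a measure with the same growth as the energy, and the main difficulty is to identify it in the limit of an approximation. The abstract theory of gradient flows does not settle this, because $\F$ is in general not geodesically $\lambda$-convex for any $\lambda$ \cite{GLM2}.

For Lipschitz data, local solutions were obtained by Giga, Kashima and Yamazaki \cite{GKY} on a torus, under a smallness condition. Giacomelli, {\L}asica and Moll \cite{GLM1} treated Lipschitz data on convex domains, with global existence for data of small range and for non-positively curved targets. For $BV$-data and $N\ge2$, existence is known for the circle and for plane curves \cite{GMM1,DG}, and for a hyperoctant of the sphere by the work of Giacomelli, Maz\'on and Moll \cite{GMM2}. The last result uses the symmetries of the sphere and a non-convex problem for paths that is solved within the hyperoctant. For Hadamard targets, Mayer's theory \cite{May} gives a metric gradient flow, but no differential equation for it. General targets were recently treated in \cite{GLM2} when $N=1$. That proof rests on the pointwise bound $|u_x(t)|\le|(u_0)_x|$, which is special to one dimension. To our knowledge, existence for $BV$-data and $N\ge2$ has remained open for general targets, and even for general spherical caps.

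We address this problem by proving three Main Theorems. Below, $\rad$ is the radius that also restricts the jumps in \cite{GLM2}. It equals $\pi/2$ for the unit sphere and $\infty$ for a Hadamard manifold.
\begin{description}
\item[Main Theorem 1:] Local existence with energy-dissipation, for all $BV$-data at uniform distance less than $\rad$ from a continuous map.
\item[Main Theorem 2:] Global existence for data in a ball of radius less than $\rad$, and extinction in finite time in the Neumann case.
\item[Main Theorem 3:] Uniqueness and contraction for Hadamard targets.
\end{description}
The radius $\pi/2$ is optimal for the underlying compactness (Remark \ref{sharp}). We do not prove global existence for arbitrary data in the whole sphere, nor uniqueness under positive curvature.

A related limit problem arises in the study of the Kobayashi--Warren--Carter system by Nakayashiki and Shirakawa \cite{NS}. That system contains a term $\alpha'(\eta)|D\theta|$ of the same nature as the last term in \eqref{reaction}. They count a mismatch at the boundary as a jump, and identify the flux by matching a lower bound from semi-continuity with an upper bound from the Gauss--Green formula \cite[Key-Lemma 1]{NS}. They then pass to the limit in the measure-valued term by showing that convergence of the total variations for one weight forces convergence for all weights \cite[Key-Lemma 5]{NS}. We treat the boundary mismatch in the same way, and our Key-Lemma \ref{KL4} also gives convergence for all weights, with quadratic forms on $TM$ as weights.

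In \cite{NS}, the convergence for the first weight comes from the convexity of the energy in $\theta$. Here, we record where in $M$, and in which direction, the approximate solutions spend their variation near a point $x\in\oO$. This gives a one-dimensional varifold in $M$. The Gauss--Green formula shows that it is stationary away from at most two points, and we prove that it must then be carried by the geodesic segment between them. Testing a map by vector fields of the target, so as to obtain a stationary varifold, is familiar from Rivi\`ere's work \cite{Riv}. The use of balls of radius less than $\rad$ goes back to \cite{HKW}.

Section 1 fixes notation, and Section 2 contains the notion of solution and the Main Theorems. Section 3 is devoted to four Key-Lemmas, of which the third and fourth carry the new argument. Approximate solutions are built in Section 4, and the Main Theorems are proved in Section 5. The facts quoted from $BV$-theory are stated in the Appendix, Section 6.

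\section{Preliminaries}

Matrices carry the Frobenius norm $|\cdot|$ and the corresponding scalar product ``$:$''. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Notations in Riemannian geometry}

We denote open and closed geodesic balls by $B_r(q)$ and $\oB_r(q)$, and the nearest point projection onto $M$ by $P$. On bounded subsets of $M$, the distance $d$ is comparable to the Euclidean one. If $d(a,b)$ is less than the injectivity radius $\inj$, then $[a,b]$ is the minimal geodesic from $a$ to $b$, and $\log_ab:=\exp_a^{-1}b$. With $K_M$ the supremum of the sectional curvatures, we put
\[
\rad:=\tfrac12\min\bigl\{\inj,\ \pi/\sqrt{K_M}\bigr\},
\]
where the second entry means $\infty$ if $K_M\le0$.

The system (TV) is preserved when $M$ and $u(t)$ are replaced by $\lambda M$ and $\lambda u(t/\lambda)$. Hence, for a given radius $R_0<\rad$, we can arrange that
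\begin{equation}\label{normal}
K_M\le1\quad\text{and}\quad R_0<r_*:=\tfrac12\min\{\inj,\pi\}.
\end{equation}
This normalization is in force whenever $r_*$ appears. An inequality between a quadratic form and a number refers to unit tangent vectors.

\begin{fact}[cf. \cite{Pet}]\label{comparison}
Closed balls of radius less than $r_*$ are geodesically convex. The functions $d^2$ and $\cos d$ are smooth on $\{d<2r_*\}$. For $r=d(\cdot,p)$,
\[
\Hess\cos r\le-\cos r\ \text{ if }r<2r_*,\qquad \Hess\tfrac12r^2\ge r\cot r>0\ \text{ if }r<r_*.
\]
If $M$ is a Hadamard manifold, i.e. simply connected with $K_M\le0$, then $\Hess\frac12r^2\ge1$ everywhere and each $\log_y$ is $1$-Lipschitz.
\end{fact}

For $X\in C^1(\R^L;\R^L)$, $y\in M$ and $e\in T_yM$, we define the quadratic form
\[
Q_X(y)[e]:=e\cdot DX(y)e+X(y)\cdot\II_y(e,e).
\]
Our sign convention is that geodesics satisfy $\gamma''=\II_\gamma(\gamma',\gamma')$. Thus
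\begin{equation}\label{alonggeo}
Q_X(\gamma)[\gamma']=\bigl(X(\gamma)\cdot\gamma'\bigr)'\quad\text{along every geodesic }\gamma .
\end{equation}
In particular, $Q_X$ depends only on the tangent field $\Pi X$ on $M$, and $Q_{\nabla h}=\Hess h$. For a matrix $A$ with tangent columns $A_j$, we put $Q_X[A]:=\sum_jQ_X[A_j]$ and $\II(A,A):=\sum_j\II(A_j,A_j)$. A field given only near a compact subset of $M$ is tacitly extended by means of $P$ and a cut-off function.

We shall use twice the following variant of the Riemannian center of mass \cite{Kar}.

\begin{lem}\label{center}
Let $R<R'<r_*$, let $\lambda$ be a probability measure on $\oB_R(q)$, and put $h_\lambda(y):=\int\cos d(y,p)\,d\lambda(p)$. Let $E$ be either $\oB_{R'}(q)$ or one of its diameters. Then $h_\lambda|_E$ has exactly one critical point at which it is positive. This point is the maximizer and belongs to $\oB_R(q)$. At this point, $h_\lambda\ge\cos R$ and $\Hess h_\lambda\le-\cos R$.
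\end{lem}

\begin{proof}
Let $R<d(y,q)\le R'$ and $p\in\oB_R(q)$. The function $d(\cdot,q)^2$ is convex on $[y,p]$, so its initial derivative is negative. Therefore $h_\lambda$ has a negative derivative at $y$ in the outward radial direction. It follows that a maximizer lies in $\oB_R(q)$ and is critical. Its value is at least $h_\lambda(q)\ge\cos R$, and $\Hess h_\lambda\le-h_\lambda$ by Fact \ref{comparison}.

Suppose there were two critical points with positive values. The geodesic between them lies in $E$ and is shorter than $\pi$. The restriction $\phi$ of $h_\lambda$ to it satisfies $\phi''\le-\phi$ and is positive at both ends. By Sturm comparison, $\phi$ is positive, and hence strictly concave. So $\phi'$ cannot vanish at both ends.
\end{proof}

\subsection{Specific notations}

Let $u\in BV(\Omega;M)$ be bounded. We denote by $\Omega_u$ the set where $u$ has an approximate limit $\tilde u$, and write $D^du=\sigma_u|D^du|$. The columns of $\sigma_u$ are tangent to $M$ at $\tilde u$ (see Section 6). As in \cite{NS}, a mismatch with the boundary value is counted as a jump. That is, we set
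\[
\Sigma_u:=J_u\cup\{x\in\Gamma_D\mid u_{|\Gamma}(x)\ne g(x)\},\qquad u^-:=u_{|\Gamma},\ \ u^+:=g\ \text{ on }\Gamma_D,
\]
\[
|Du|_M:=|D^du|+d(u^-,u^+)\,\Hd\res\Sigma_u ,
\]
so that $\F(u)=|Du|_M(\oO)$. Let $W$ be the class of bounded $u\in BV(\Omega;M)$ with $d(u^-,u^+)<\inj$ a.e. on $\Sigma_u$. For $u\in W$, let $\bt^\pm$ be the unit tangents of $[u^-,u^+]$ at $u^\pm$, both oriented from $u^-$ to $u^+$.

Our class of test fields is
\[
\V:=\bigl\{V\in C^1(\R^N\times\R^L;\R^L)\bigm| V(x,g(x))=0\text{ for }x\in\Gamma_D\bigr\}.
\]
Writing $Q_V(x,y):=Q_{V(x,\cdot)}(y)$, we define for $u\in W$ and $V\in\V$
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda(u;V):={}&\int_\Omega Q_V(x,\tilde u)[\sigma_u]\,d|D^du|\\
&+\int_{\Sigma_u}\bigl(V(x,u^+)\cdot\bt^+-V(x,u^-)\cdot\bt^-\bigr)\,d\Hd .
\end{aligned}
\end{equation}
By \eqref{alonggeo}, the last integrand is the integral of $Q_V$ along $[u^-,u^+]$. Thus $\Lambda(u;V)$ is the total variation of $u$ with the weight $Q_V$, and $|\Lambda(u;V)|\le C\F(u)$.

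Finally, we call $[u,Z,f]$ an \emph{admissible triplet} if $u\in W$, $Z\in L^\infty(\Omega;\R^{L\times N})$, $f\in L^2(\Omega;\R^L)$, and
\[
|Z|\le1,\qquad \Pi_uZ=Z,\qquad \Pi_uf=f\qquad\text{a.e. in }\Omega .
\]

\section{Statements of Main Theorems}

Our assumptions are the following.
\begin{description}
\item[(A1)] $\Omega$, $\Gamma_D$ and $M$ are as in the Introduction, and $\rad>0$.
\item[(A2)] If $\Gamma_D=\Gamma$, then $g$ is a $C^1$-map from a neighborhood of $\Gamma$ into $M$.
\item[(A3)] $u_0\in BV(\Omega;M)$, and there are $w\in C(\oO;M)$ and $R_0<\rad$ such that
\[
d(u_0,w)\le R_0\ \text{ a.e. in }\Omega,\qquad d(g,w)\le R_0\ \text{ on }\Gamma_D .
\]
\end{description}
Every compact target satisfies $\rad>0$. No smallness of $\F(u_0)$ is required. For a Hadamard target, (A3) only says that $u_0$ is a bounded $BV$-map. On an interval, the condition on $u_0$ would say that all jumps are shorter than $2\,\rad$, which is the hypothesis of \cite{GLM2}.

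If $w$ is not constant, we increase $R_0$ slightly and replace $w$ by a uniform approximation. So we always suppose that $w$ is smooth in a neighborhood of $\oO$.

The next definition is the multi-dimensional counterpart of the strong solutions of \cite{GLM2}. It involves the pairing $(Z,Du)$ and the normal traces $[Z\nu]^\pm$, $[Zn_\Gamma]$, which are recalled in Section 6.

\begin{defn}[Definition of solution]\label{sol}
A bounded map $u:[0,T]\times\Omega\to M$ is a \emph{solution} to (TV) on $[0,T]$ if the following hold.
\begin{description}
\item[(S0)] $u\in W^{1,2}(0,T;L^2(\Omega;\R^L))$, $\F(u(\cdot))$ is essentially bounded, and $u(0)=u_0$.
\item[(S1)] There is $Z\in L^\infty((0,T)\times\Omega;\R^{L\times N})$ such that, at a.e. time, $[u,Z,f]$ with $f=\partial_tu$ is an admissible triplet which satisfies:
\begin{description}
\item[(b0)] $\dv Z$ is a finite measure in $\Omega$, and $\Pi_{\tilde u}\dv Z=f\Lb$ on $\Omega_u$;
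\item[(b1)] $(Z,Du)=|Du|$ on $\Omega_u$;
\item[(b2)] $[Z\nu]^\pm=\bt^\pm$ a.e. on $J_u$;
\item[(b3)] $[Zn_\Gamma]=0$ a.e. on $\Gamma\setminus\Gamma_D$, and $[Zn_\Gamma]=\bt^-$ a.e. on $\Gamma_D\cap\Sigma_u$.
\end{description}
\end{description}
A \emph{global solution} is a map which is a solution on $[0,T]$ for every $T>0$.
\end{defn}

\begin{mTh}[Existence with energy-dissipation]\label{main1}
Assume (A1)--(A3). There are $T>0$, depending only on $\Omega$, $M$, $w$ and $R_0$, and a solution $u$ to (TV) on $[0,T]$, such that
\begin{equation}\label{dissip}
\F(u(t))+\int_s^t|\partial_tu(\varsigma)|_{L^2(\Omega)}^2\,d\varsigma\le\F(u(s))
\end{equation}
for $s=0$ and for a.e. $s\in(0,T)$, and for all $t\in[s,T]$.
\end{mTh}

\begin{mTh}[Global existence and extinction]\label{main2}
Assume (A1)--(A3) with a constant map $w\equiv q$. Then (TV) has a global solution $u$ which satisfies \eqref{dissip} and has the following properties.
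\begin{description}
\item[(A)] $d(u(t),q)\le R_0$ a.e. in $\Omega$, for all $t\ge0$.
\item[(B)] If $\Gamma_D=\emptyset$, there is $u_\infty\in M$ such that $u(t)\equiv u_\infty$ for $t\ge C\F(u_0)^{1/(N-1)}$. Here $C$ depends only on $\Omega$, $M$, $q$ and $R_0$.
\end{description}
\end{mTh}

\begin{mTh}[Hadamard targets]\label{main3}
Assume (A1)--(A3), and let $M$ be a Hadamard manifold. Every solution $u$ satisfies, for every bounded $v\in BV(\Omega;M)$,
\begin{equation}\label{EVI}
\frac12\frac{d}{dt}\int_\Omega d(u(t),v)^2dx+\F(u(t))\le\F(v)\quad\text{for a.e. }t.
\end{equation}
For two solutions $u_1,u_2$ with the same boundary condition, $\int_\Omega d(u_1(t),u_2(t))^2dx$ is nonincreasing. In particular, (TV) has exactly one global solution.
\end{mTh}

\section{Key-Lemmas}

We first show that (b0)--(b3) amount to one identity, which is affine in $[Z,f]$.

\begin{keyLem}\label{KL1}
An admissible triplet $[u,Z,f]$ satisfies (b0)--(b3) if and only if
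\begin{equation}\label{varid}
\int_\Omega\bigl(f\cdot V(x,u)+Z:D_xV(x,u)\bigr)\,dx+\Lambda(u;V)=0\quad\text{for all }V\in\V.
\end{equation}
\end{keyLem}

\begin{proof}
Assume (b0)--(b2). Let $V\in\V$ and $v:=V(\cdot,u)$. We claim that
\begin{equation}\label{transfer}
(Z,Dv)=Z:D_xV\,\Lb+(D_yV\sigma_u):\sigma_u\,|D^du|\quad\text{on }\Omega_u,
\end{equation}
with the derivatives of $V$ taken at $(x,\tilde u)$. By (b1) we have $Z:\nabla u=|\nabla u|$, so $Z=\sigma_u$ a.e. on $\{\nabla u\ne0\}$. This gives the absolutely continuous part of \eqref{transfer}. The singular part of the inequality $(Z,D(u+sv))\le|D(u+sv)|$ on $\Omega_u$ is
\[
|D^cu|+s\,(Z,Dv)^{\rm sing}\le|\sigma_u+sD_yV\sigma_u|\,|D^cu|,\qquad s\in\R,
\]
where $D^cu$ is the Cantor part. Equality holds at $s=0$. Letting $s\to0$ from both sides gives the rest of \eqref{transfer}.

The measure $\dv(Z^\top v)$ in \eqref{GG} has total mass zero. If $V$ is tangent to $M$, then (b0), (b2) and \eqref{transfer} therefore show that the left-hand side of \eqref{varid} equals
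\begin{equation}\label{bdry}
\int_\Gamma V(x,u_{|\Gamma})\cdot\bigl([Zn_\Gamma]-1_{\Sigma_u}\bt^-\bigr)\,d\Hd .
\end{equation}
Since $Z=\Pi_uZ$, the trace $[Zn_\Gamma]$ is tangent at $u_{|\Gamma}$ by Fact \ref{DM}. So neither expression changes when $V$ is replaced by $\Pi V$, and they agree for all $V\in\V$. Finally, \eqref{bdry} vanishes for all $V\in\V$ exactly when (b3) holds. For the necessity, use $V=V(x)$ in the Neumann case, and $V=A(x)(y-g(x))$ with matrix fields $A$ supported near $\Gamma$ in the Dirichlet case.

It remains to derive (b0)--(b2) from \eqref{varid}. The fields $V=\varphi(x)X(y)$ with $\varphi\in C_c^1(\Omega)$ give, in $\Omega$,
\begin{equation}\label{renorm}
\begin{aligned}
\dv(Z^\top X(u))={}&f\cdot X(u)\,\Lb+Q_X(\tilde u)[\sigma_u]\,|D^du|\\
&+\bigl(X(u^+)\cdot\bt^+-X(u^-)\cdot\bt^-\bigr)\Hd\res J_u .
\end{aligned}
\end{equation}
For constant $X$, this becomes an identity of finite measures,
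\begin{equation}\label{PDE}
\dv Z=f\Lb+\II_{\tilde u}(\sigma_u,\sigma_u)|D^du|+(\bt^+-\bt^-)\Hd\res J_u ,
\end{equation}
which implies (b0). Now compare \eqref{renorm} with \eqref{GG}. On $\Omega_u$, the choice $X(y)=y$ gives (b1). On $J_u$, a countable dense family of fields $X$ gives (b2).
\end{proof}

\begin{rem}
Identity \eqref{PDE} is the precise meaning of \eqref{reaction}. For the unit sphere it reads $\partial_tu-\dv Z=u_{\rm mid}|Du|$, where $u_{\rm mid}$ equals $\tilde u$ on $\Omega_u$ and is the midpoint of $[u^-,u^+]$ on $J_u$. Skew-symmetric linear fields in \eqref{renorm} give $\partial_tu\wedge u=\dv(Z\wedge u)$. These are the equations of \cite{GMM2}. A closed hyperoctant lies in a ball of radius less than $\pi/2$, so it is a special case of Main Theorem \ref{main2}.
\end{rem}

For $R<r_*$, we put
\[
\K_R:=\bigl\{v\in H^1(\Omega;M)\bigm| d(v,w)\le R\text{ a.e. in }\Omega,\ v_{|\Gamma}=g\text{ on }\Gamma_D\bigr\}.
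\]
The next statement is a relaxation result of the type found in \cite{GM}. We prove it because we need to control both the range and the boundary values.

\begin{keyLem}\label{KL2}
Let $R<r_*$.
\begin{description}
\item[(I)] If $v_n\in\K_R$, $v_n\to u$ in $L^2$, and $|\nabla v_n|\Lb\to\mu_0$ weakly-$*$ on $\oO$, then $u\in W$ and $|Du|_M\le\mu_0$.
\item[(II)] Let $u\in BV(\Omega;M)$, with $d(u,w)\le R$ in $\Omega$ and $d(g,w)\le R$ on $\Gamma_D$. Then there are $R_n\to R$ and $v_n\in\K_{R_n}$, of class $C^1$ near $\oO$, such that $v_n\to u$ in $L^2$ and $\limsup_n\int_\Omega|\nabla v_n|\,dx\le\F(u)$.
\end{description}
\end{keyLem}

\begin{proof}
In the Dirichlet case, we extend all maps by $g$ to a neighborhood of $\oO$. Then $\Sigma_u$ is, up to a null set, the jump set of the extension.

(I) Lower semi-continuity gives $|D^du|\le\mu_0$. Applied to the scalar functions $d(v_n,p)$, it also gives
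\[
|d(u^+,p)-d(u^-,p)|\,\Hd\res\Sigma_u\le\mu_0\qquad(p\in M).
\]
We take the supremum over a countable dense set of points $p$, and recall that $|D^du|(\Sigma_u)=0$. This proves $|Du|_M\le\mu_0$. Also $d(u^-,u^+)\le2R<\inj$.

(II) Choose $\xi\in C_c^\infty(\R^N;\R^N)$ pointing outward and uniformly transversal to $\Gamma$. For small $b>0$, put $U(x):=u(x-b\xi(x))$ in the Neumann case and $U(x):=u(x+b\xi(x))$ in the Dirichlet case. Then $U$ is a $BV$-map on a neighborhood of $\oO$, and we let $|DU|_M$ refer to its jumps in that neighborhood. As $b\to0$, we have
\[
U\to u\text{ in }L^2(\Omega),\qquad d(U,w)\le R+o(1)\text{ near }\oO,\qquad |DU|_M(\oO)\le\F(u)+o(1).
\]
In the Dirichlet case, $U=g(\cdot+b\xi)$ near $\Gamma$.

Fix $b$, and let $\kappa_\ell=\ell^{-N}\kappa(\cdot/\ell)$ be a standard mollifier. Let $U_\ell(x)$ be the point given by Lemma \ref{center}, in a ball centered at $w(x)$, for the function
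\[
h_\ell(x,y):=\int\kappa_\ell(x-z)\cos d(y,U(z))\,dz .
\]
By the uniqueness and non-degeneracy in that lemma, $U_\ell$ is smooth. Put $Y(y,p):=\nabla_y\cos d(y,p)$ and $H_\ell(x):=-\Hess_yh_\ell(x,U_\ell(x))\ge c$. Implicit differentiation and the chain rule give
\begin{align*}
H_\ell(x)\nabla U_\ell(x)={}&\int\kappa_\ell(x-z)\,D_pY(U_\ell(x),\tilde U(z))\,dD^dU(z)\\
&+\int_{J_U}\kappa_\ell(x-z)\bigl(Y(U_\ell(x),U^+)-Y(U_\ell(x),U^-)\bigr)\otimes\nu\,d\Hd(z).
\end{align*}
We apply $H_\ell(x)^{-1}$, take norms under the integrals, integrate over $x\in\Omega$, and substitute $x=z+\ell\zeta$. The result is dominated by the measure $C\kappa(\zeta)\,d\zeta\,d|DU|(z)$. We compute its pointwise limit as $\ell\to0$, using the uniqueness in Lemma \ref{center}.

If $U$ has an approximate limit at $z$, then $U_\ell(x)\to\tilde U(z)$. Both $H_\ell$ and $D_pY$ tend to the identity of the tangent space. So the first term contributes at most $|D^dU|(\oO)$.

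If $z\in J_U$, then $U_\ell(x)$ tends to the point $\gamma(s)$ associated with $(1-s)\delta_{U^-}+s\delta_{U^+}$, where
\[
s=s(\zeta):=\int_{\{\zeta'\cdot\nu<\zeta\cdot\nu\}}\kappa(\zeta')\,d\zeta'.
\]
Put $l:=d(U^-,U^+)<\pi$. The point of $[U^-,U^+]$ at distance $\arg(1-s+se^{il})$ from $U^-$ is critical and has the positive value $|1-s+se^{il}|$. So it is $\gamma(s)$, and $\gamma$ runs monotonically through the segment. By implicit differentiation in $s$, the limit of the second integrand is $\kappa(\zeta)|\gamma'(s(\zeta))|$. Under $\kappa\,d\zeta$, the variable $s$ is uniformly distributed in $[0,1]$. Hence the $\zeta$-integral equals $\int_0^1|\gamma'|\,ds=l$.

Consequently, $U_\ell\to U$ in $L^2(\Omega)$ and $\limsup_\ell\int_\Omega|\nabla U_\ell|\,dx\le|DU|_M(\oO)$.

In the Dirichlet case, $\eta:=\sup_\Gamma|U_\ell-g|$ tends to zero as $\ell\to0$ and then $b\to0$. We replace $U_\ell$ by $P((1-\chi)U_\ell+\chi g)$, where $0\le\chi\le1$, $\chi=1$ on $\Gamma$, $\chi$ is supported in a collar of width $\varsigma$, and $|\nabla\chi|\le C/\varsigma$. For small $\varsigma$, this changes the values and the total variation by at most $C\eta+o(1)$. A diagonal sequence completes the proof.
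\end{proof}

By a \emph{varifold over} a compact set $E\subset M$, we mean a finite nonnegative Borel measure $\bv$ on $\{(y,e)\mid y\in E,\ e\in T_yM,\ |e|=1\}$. No rectifiability is assumed. We write $\|\bv\|$ for its total mass, and
\[
\delta\bv(X):=\int Q_X(y)[e]\,d\bv(y,e)
\]
for its first variation. The next lemma is a Riemannian form of the convex hull property and the constancy theorem (cf. \cite{Sim}). The quotient by a cosine in its proof is a device of J\"ager and Kaul \cite{JK}.

\begin{keyLem}\label{KL3}
Let $R<r_*$, let $\bv$ be a varifold over $\oB_R(q)$, and let $a,b\in\oB_R(q)$.
\begin{description}
\item[(I)] If $\delta\bv(X)=0$ for all $X$ vanishing near $\{a,b\}$, then $\bv$ is a varifold over $[a,b]$.
\item[(II)] Suppose $\delta\bv(X)=0$ for all $X$ with $X(a)=X(b)=0$. If $a=b$, then $\bv=0$. If $a\ne b$, then
\[
\delta\bv(X)=\frac{\|\bv\|}{d(a,b)}\bigl(X(b)\cdot\bt_b-X(a)\cdot\bt_a\bigr)\quad\text{for all }X,
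\]
where $\bt_a,\bt_b$ are the unit tangents of $[a,b]$ at its ends, oriented from $a$ to $b$.
\end{description}
\end{keyLem}

\begin{proof}
Let $S\subset M$ be the projection of the support of $\bv$, and let $m$ be the midpoint of $[a,b]$.
\smallskip

\noindent\emph{Step 1: moving the center.} We first note that
\begin{equation}\label{hull}
S\subset B_{r_*}(p)\ \text{ and }\ a,b\in\oB_l(p)\quad\Longrightarrow\quad S\subset\oB_l(p).
\end{equation}
Indeed, put $r=d(\cdot,p)$ and take $l'>l$. Let $\chi$ be smooth and nondecreasing, zero on $[0,l']$ and positive beyond. For $X=\chi(r)\nabla\frac12r^2$, Fact \ref{comparison} gives $Q_X\ge\chi(r)\,r\cot r$ on $S$. Since $\delta\bv(X)=0$, we get $r\le l'$ on $S$.

The convex set $\oB_R(a)\cap\oB_R(b)$ contains $q$ and $m$. So $a,b\in\oB_R(p)$ for every $p\in[q,m]$. The set of $p\in[q,m]$ with $S\subset\oB_R(p)$ contains $q$, is closed, and is relatively open by \eqref{hull}. Hence it contains $m$. Applying \eqref{hull} once more, we obtain
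\begin{equation}\label{smallball}
S\subset\oB_{d(a,b)/2}(m).
\end{equation}
If $a=b$, this proves (I). It also proves (II), because $X(y)=y-a$ has $Q_X(a)[e]=1$. From now on, let $a\ne b$.
\smallskip

\noindent\emph{Step 2: distance from the geodesic.} Fix $R'\in(R,r_*)$, and extend $[a,b]$ to a unit speed geodesic $\gamma:[-R',R']\to M$ with $\gamma(0)=m$. Apply Lemma \ref{center} to Dirac measures and this diameter. It shows that each $y\in B_{R'}(m)$ has a unique nearest point $\gamma(s(y))$, that $|s(y)|<R'$, and that $s$ is smooth. Put $\varrho(y):=d(y,\gamma(s(y)))<\pi/2$. We claim that
\begin{equation}\label{sinconvex}
\Hess\sin\varrho\ge-\sin\varrho\quad\text{where }\varrho>0.
\end{equation}

Let $e\perp\nabla\varrho(y)$. Move $y$ with velocity $e$ in its level set of $\varrho$, together with the unit speed geodesic from its nearest point. This variation gives a Jacobi field $Y$ on $[0,\varrho]$ with $Y(\varrho)=e$ and $Y'(\varrho)=\nabla_e\nabla\varrho$. The varied geodesics leave the geodesic $\gamma$ orthogonally, so $Y(0)\cdot Y'(0)=0$. As $K_M\le1$,
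\[
\Hess\varrho\,[e]=Y(\varrho)\cdot Y'(\varrho)\ge\int_0^\varrho\bigl(|Y'|^2-|Y|^2\bigr)dt=\int_0^\varrho|Y'+Y\tan t|^2dt-|e|^2\tan\varrho .
\]
Moreover, $|\nabla\varrho|=1$, so that $\nabla\varrho$ is in the kernel of $\Hess\varrho$. These two facts give \eqref{sinconvex}.
\smallskip

\noindent\emph{Step 3: proof of (I).} On $B_{R'}(m)$, put $\psi:=\sin\varrho$ and $h:=\cos d(\cdot,m)-\cos R'>0$. By Fact \ref{comparison}, $\Hess h\le-h-\cos R'$. Let $\chi\ge0$ be smooth, nondecreasing and zero near $0$. The field
\[
X:=\chi(\psi/h)\,(h\nabla\psi-\psi\nabla h)
\]
vanishes near $a$ and $b$. For unit vectors $e$, \eqref{sinconvex} gives
\[
Q_X[e]=\chi'\,h^2\bigl(e\cdot\nabla(\psi/h)\bigr)^2+\chi\,\bigl(h\Hess\psi-\psi\Hess h\bigr)[e]\ge\chi(\psi/h)\,\psi\cos R'.
\]
Since $\delta\bv(X)=0$ and $\chi$ is arbitrary, $\psi=0$ on $S$. Together with \eqref{smallball}, this gives $S\subset[a,b]$.
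\smallskip

\noindent\emph{Step 4: proof of (II).} The field $X(y)=y-\gamma(s(y))$ vanishes on $[a,b]$, where $Q_X[e]=1-(e\cdot\gamma')^2$. Hence $e=\pm\gamma'$ holds $\bv$-a.e. Let $\lambda$ be the image of $\bv$ under $s$. It is a measure on the parameter interval $I$ of $[a,b]$. By \eqref{alonggeo},
\[
\delta\bv(X)=\int_I\bigl(X(\gamma)\cdot\gamma'\bigr)'\,d\lambda\quad\text{for all }X.
\]
The fields $X=\phi(s)\gamma'(s)$ show that $\int_I\phi'\,d\lambda=0$ for all $\phi\in C^1$ vanishing on $\partial I$. So $\lambda$ is a constant multiple of the Lebesgue measure on $I$, and the constant is $\|\bv\|/d(a,b)$.
\end{proof}

We now introduce relaxed energies similar to those of \cite{NS}. For $0<\eps<1$ and $v\in H^1(\Omega;M)$, let
\[
\F_\eps(v):=\int_\Omega\Bigl(\sqrt{\eps^2+|\nabla v|^2}+\frac\eps2|\nabla v|^2\Bigr)dx,\qquad a_\eps(v):=\frac1{\sqrt{\eps^2+|\nabla v|^2}}+\eps,
\]
\[
Z_\eps(v):=a_\eps(v)\nabla v,\qquad \Lambda_\eps(v;V):=\int_\Omega a_\eps(v)\,Q_V(x,v)[\nabla v]\,dx .
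\]
One checks directly that
\begin{equation}\label{elem}
\begin{gathered}
|Z_\eps(v)|\le1+\eps|\nabla v|,\qquad \frac{|\nabla v|^2}{\sqrt{\eps^2+|\nabla v|^2}}\ge|\nabla v|-\eps,\\
\F_\eps(v)-\eps\Lb(\Omega)\le\int_\Omega a_\eps(v)|\nabla v|^2dx\le2\F_\eps(v).
\end{gathered}
\end{equation}
The relaxed version of \eqref{varid}, for a pair $[v,f]$, is
\begin{equation}\label{Eeps}
\int_\Omega\bigl(f\cdot V(x,v)+Z_\eps(v):D_xV(x,v)\bigr)dx+\Lambda_\eps(v;V)=0\quad\text{for all }V\in\V.
\end{equation}

\begin{keyLem}[Convergence for all weights]\label{KL4}
Let $R<r_*$ and $\eps_n\to0$. Let $v_n\in\K_R$ and $f_n\in L^2(\Omega;\R^L)$ satisfy \eqref{Eeps} with $\eps=\eps_n$. Assume that
\[
v_n\to u\ \text{ in }L^2,\qquad \sup_n\bigl(\F_{\eps_n}(v_n)+|f_n|_{L^2}\bigr)<\infty .
\]
Then $u\in W$, $\F_{\eps_n}(v_n)\to\F(u)$, and $\Lambda_{\eps_n}(v_n;V)\to\Lambda(u;V)$ for every $V\in\V$.
\end{keyLem}

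\begin{proof}
The asserted limits depend only on $u$, so we may pass to subsequences freely. Let $f_n\to f$ and $Z_{\eps_n}(v_n)\to Z$ weakly in $L^2$. Since $\eps_n\nabla v_n\to0$ in $L^2$, we have $|Z|\le1$. We extend $f$ and $Z$ by zero.

On the compact set $\{(x,y,e)\mid x\in\oO,\ y\in\oB_R(w(x)),\ e\in T_yM,\ |e|=1\}$, consider the measures
\[
\phi\mapsto\sum_{j=1}^N\int_{\{\partial_jv_n\ne0\}}\phi\Bigl(x,v_n,\frac{\partial_jv_n}{|\partial_jv_n|}\Bigr)a_{\eps_n}(v_n)|\partial_jv_n|^2dx .
\]
They are bounded by \eqref{elem}. We disintegrate their weak-$*$ limit as $\mu\otimes\bv_x$. Here $\mu$ is a finite measure on $\oO$, and $\bv_x$ is a varifold over $\oB_R(w(x))$ with $\|\bv_x\|=1$. Then
\begin{equation}\label{limits}
\int_\Omega a_{\eps_n}(v_n)|\nabla v_n|^2dx\to\mu(\oO),\qquad\Lambda_{\eps_n}(v_n;V)\to\int_{\oO}\delta\bv_x(V(x,\cdot))\,d\mu .
\end{equation}
By \eqref{elem} and Key-Lemma \ref{KL2}(I), we have $u\in W$ and
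\begin{equation}\label{lower}
\mu\ge|Du|_M .
\end{equation}
Passing to the limit in \eqref{Eeps} with the fields $\varphi(x)V(x,y)$, we obtain for $V\in\V$
\begin{equation}\label{limeq}
\dv\bigl(Z^\top V(\cdot,u)\bigr)=(f\cdot V+Z:D_xV)\Lb+\delta\bv_x(V(x,\cdot))\,\mu\quad\text{in }\R^N.
\end{equation}
Inside $\Omega$, this holds without the boundary restriction on $V$. Constant fields show that $\dv Z$ is a finite measure in $\Omega$. We may therefore compare \eqref{limeq} with \eqref{GG}.

Each pointwise relation below is first obtained for a countable family of fields $X$ that is dense in $C^1_{\rm loc}$. By continuity, it then holds for all $X$ outside one exceptional set of points $x$.
\smallskip

\noindent\emph{Step 1: the set $\Omega_u$.} Use \eqref{limeq} for $V=X(y)$ and for constant fields. By \eqref{GG},
\[
(Z,D[X(u)])=\delta\bv_x\bigl(X-X(\tilde u(x))\bigr)\,\mu\quad\text{on }\Omega_u .
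\]
By \eqref{lower}, $|D^du|=\vartheta\mu$ with $0\le\vartheta\le1$. The bound \eqref{pairbound} and the chain rule give, for $\mu$-a.e. $x\in\Omega_u$ and all $X$,
\begin{equation}\label{squeeze}
\bigl|\delta\bv_x\bigl(X-X(\tilde u(x))\bigr)\bigr|\le\vartheta(x)\,\bigl|DX(\tilde u(x))\,\sigma_u(x)\bigr| .
\end{equation}
Thus $\delta\bv_x(X)=0$ if $X$ vanishes near $\tilde u(x)$. By Key-Lemma \ref{KL3}(I), $\bv_x$ is a varifold over the single point $\tilde u(x)$. For a linear field $X(y)=By$, \eqref{squeeze} now yields
\[
\int e\cdot Be\,d\bv_x\le\vartheta\,|B\sigma_u| .
\]
Taking for $B$ the identity matrix $I$, we find that $\vartheta=1$ and that equality holds for this weight. Taking $I+sB$ and letting $s\to0$ from both sides, we get $\int e\cdot Be\,d\bv_x=(B\sigma_u):\sigma_u$ for every $B$. Every quadratic form is of this type. Hence
\begin{equation}\label{diffuse}
\mu=|D^du|\quad\text{and}\quad\delta\bv_x(X)=Q_X(\tilde u)[\sigma_u]\quad\text{on }\Omega_u .
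\end{equation}

\noindent\emph{Step 2: sets of $\Hd$-measure zero.} Let $E\subset\oO$ be a Borel set with $\Hd(E)=0$. The left-hand side of \eqref{limeq} does not charge $E$. So $\delta\bv_x=0$ for $\mu$-a.e. $x\in E\setminus\Gamma_D$. Near $\Gamma_D$, we use the fields
\begin{equation}\label{bfield}
V(x,y)=X(y)-X(g(x)),
\end{equation}
multiplied by a cut-off function of $x$. For $\mu$-a.e. $x\in E\cap\Gamma_D$, they give $\delta\bv_x(X)=0$ whenever $X(g(x))=0$. In both cases, Key-Lemma \ref{KL3}(II) with $a=b$ gives $\bv_x=0$. As $\|\bv_x\|=1$, this means $\mu(E)=0$. Therefore the restriction of $\mu$ to $\oO\setminus\Omega_u$ has the form $\theta\,\Hd\res(J_u\cup\Gamma)$.
\smallskip

\noindent\emph{Step 3: the jump set.} By \eqref{lower}, $\theta\ge d(u^-,u^+)>0$ a.e. on $J_u$. By \eqref{limeq} and \eqref{GG},
\[
\theta\,\delta\bv_x(X)=X(u^+)\cdot[Z\nu]^+-X(u^-)\cdot[Z\nu]^- .
\]
So Key-Lemma \ref{KL3}(II) applies with $a=u^-$ and $b=u^+$. It gives
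\[
[Z\nu]^\pm=\frac{\theta}{d(u^-,u^+)}\,\bt^\pm .
\]
The traces have length at most one, so $\theta\le d(u^-,u^+)$. We conclude that
\begin{equation}\label{jump}
\theta=d(u^-,u^+)\quad\text{and}\quad\theta\,\delta\bv_x(X)=X(u^+)\cdot\bt^+-X(u^-)\cdot\bt^- .
\end{equation}

\noindent\emph{Step 4: the boundary.} In the same way, at a.e. $x\in\Gamma$,
\[
\theta\,\delta\bv_x(X)=-X(u_{|\Gamma})\cdot[Zn_\Gamma].
\]
This holds for all $X$ in the Neumann case. In the Dirichlet case, by \eqref{bfield}, it holds for all $X$ with $X(g(x))=0$. On $\Gamma\setminus\Sigma_u$, Key-Lemma \ref{KL3}(II) with $a=b=u_{|\Gamma}$ forces $\theta=0$. On $\Gamma\cap\Sigma_u$, we apply it with $a=u_{|\Gamma}$ and $b=g$, and find $[Zn_\Gamma]=\theta\,\bt^-/d(u^-,u^+)$. Together with \eqref{lower}, this again gives \eqref{jump}.
\smallskip

By \eqref{diffuse} and \eqref{jump}, $\mu=|Du|_M$, and the last integral in \eqref{limits} equals $\Lambda(u;V)$. From \eqref{elem} we get $\limsup_n\F_{\eps_n}(v_n)\le\F(u)$. The matching lower bound is Key-Lemma \ref{KL2}(I).
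\end{proof}

\begin{rem}\label{sharp}
In a closed hemisphere, (b0)--(b3) are not stable under such limits. Let $\Omega=(-1,1)^N$, $\Gamma_D=\emptyset$, and let $\gamma(s)=(\cos s,\sin s,0)$ be the equator of $\mathbb{S}^2$. For $n\ge2$, let $\phi_n(x_1)$ increase linearly from $0$ to $3\pi/2$ on $[-\frac1n,\frac1n]$ and be constant on either side. Put $z_n(x_1):=\min\{1,\frac{n}{n-1}(1-|x_1|)\}$. The triplets
\[
\bigl[\gamma(\phi_n),\ z_n\gamma'(\phi_n)\otimes e_1,\ z_n'\gamma'(\phi_n)\bigr]
\]
satisfy (b0)--(b3), with bounded energies and bounded third components. Their limit has $[Z\nu]^\pm=-\bt^\pm$, in violation of (b2). So the bound $R<\pi/2$ cannot be relaxed in the compactness argument. This example does not disprove existence beyond that radius.
\end{rem}

\section{Time-discretization}

Fix radii $R_0<R_1<R<r_*$ and $0<\eps<1$. We use the following scheme, with variable steps $\tau_i>0$ and nodes $t_i:=\tau_1+\dots+\tau_i$, $t_0:=0$.
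\medskip

\noindent(AP)$_\eps$: starting from $u^0\in\K_{R_1}$, choose $u^i$, for $i=1,2,\dots$, as a minimizer of
\begin{equation}\label{AP}
v\in\K_R\mapsto\F_\eps(v)+\frac1{2\tau_i}\int_\Omega d(v,u^{i-1})^2dx,
\end{equation}
and put $f^i:=-\tau_i^{-1}\log_{u^i}u^{i-1}$.
\medskip

\noindent Minimizers exist by the direct method, since $\K_R$ is weakly closed in $H^1$. The constraint $d(v,w)\le R$ is artificial, and we must show that it is not active.

\begin{thm}[Properties of (AP)$_\eps$]\label{thAP}
The steps can be chosen so that $\tau_i<\eps$, $t_i\to\infty$, and
\begin{equation}\label{discen}
\F_\eps(u^i)+\tau_i|f^i|_{L^2}^2\le\F_\eps(u^{i-1})+\eps\tau_i\qquad(i\ge1).
\end{equation}
There is $T>0$, depending only on $\Omega$, $M$, $w$, $R_1$ and $R$, such that $[u^i,f^i]$ satisfies \eqref{Eeps} whenever $0<t_i\le2T$. If $w$ is constant, then \eqref{Eeps} holds and $u^i\in\K_{R_1}$ for all $i\ge1$.
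\end{thm}

The proof uses two lemmas. Minimality alone gives \eqref{discen} with only half of the dissipation. We recover the other half by choosing the step through De Giorgi's formula for the derivative of the minimum value (cf. \cite[Section 3.1]{AGS}).

\begin{lem}\label{step}
Let $u^{i-1}\in\K_R$ and $\F_\eps(u^{i-1})\le F_0$. Put $\underline\tau:=\eps\exp(-1-F_0/\eps^2)$. Then there is $\tau_i\in(\underline\tau,\eps)$ such that every minimizer $u^i$ of \eqref{AP} satisfies \eqref{discen} and $\F_\eps(u^i)\le F_0$.
\end{lem}

\begin{proof}
Let $m(\tau)$ be the minimum in \eqref{AP} for the step $\tau$. It is concave in $1/\tau$, and hence locally Lipschitz. Where it is differentiable, $m'(\tau)=-D_\tau/(2\tau^2)$, with $D_\tau:=\int_\Omega d(v_\tau,u^{i-1})^2dx$ for any minimizer $v_\tau$. The function $H(\tau):=(\F_\eps(u^{i-1})-m(\tau))/\tau$ satisfies
\[
0\le H(\tau)\le\frac{F_0}\tau,\qquad \tau H'(\tau)=\frac{D_\tau}{2\tau^2}-H(\tau)\quad\text{a.e.}
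\]
If $\tau H'>\eps$ a.e. in $(\underline\tau,\eps)$, then $H(\eps)\ge\eps\log(\eps/\underline\tau)>F_0/\eps$, which is impossible. So $\tau H'(\tau)\le\eps$ at some point of differentiability $\tau\in(\underline\tau,\eps)$. For this $\tau$,
\[
\F_\eps(u^{i-1})-\F_\eps(v_\tau)=\tau H(\tau)+\frac{D_\tau}{2\tau}\ge\max\Bigl\{0,\ \frac{D_\tau}\tau-\eps\tau\Bigr\}.\qedhere
\]
\end{proof}

\begin{lem}\label{confine}
Put $G(x,y):=\frac12d(y,w(x))^2$. There is $C_*$, depending only on $\Omega$, $M$, $w$ and $R$, such that every solution of (AP)$_\eps$ satisfies
\[
G(\cdot,u^j)\le\tfrac12R_1^2+C_*\,t_j^{1/(3N+3)}\quad\text{a.e. in }\Omega,\qquad j\ge1 .
\]
If $w$ is constant, this holds with $C_*=0$.
\end{lem}

\begin{proof}
Let $k\ge k_1:=\frac12R_1^2$, and put
\[
\phi_i:=[G(\cdot,u^i)-k]^+,\qquad V:=\bigl([G-k]^+\bigr)^2\nabla_yG .
\]
Then $\phi_0=0$, and $V(x,g(x))=0$ on $\Gamma_D$. For small $s>0$, the point $\exp_{u^i}(-sV(x,u^i))$ lies on $[u^i,w]$. So this variation stays in $\K_R$, and minimality gives
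\begin{equation}\label{onesided}
\int_\Omega f^i\cdot V(x,u^i)\,dx+\int_\Omega Z_\eps(u^i):\nabla[V(x,u^i)]\,dx\le0 .
\end{equation}
The field $V(x,\cdot)$ is the gradient of $\frac13([G-k]^+)^3$, which is convex on $\oB_R(w(x))$. Hence
\begin{equation}\label{timeterm}
f^i\cdot V(x,u^i)\ge\frac{\phi_i^3-\phi_{i-1}^3}{3\tau_i}.
\end{equation}
With $p:=(\nabla u^i)^\top\nabla_yG$, so that $|p|\le R|\nabla u^i|$, the second integrand in \eqref{onesided} is
\[
a_\eps(u^i)\Bigl(2\phi_i\,p\cdot(p+\nabla_xG)+\phi_i^2\Hess_yG[\nabla u^i]+\phi_i^2\,\nabla u^i:D_x\nabla_yG\Bigr).
\]
If $w$ is constant, this is nonnegative. Then $\int_\Omega\phi_i^3\le\int_\Omega\phi_{i-1}^3$, so all $\phi_i$ vanish.

In general, the expression in parentheses is at least
\[
2\phi_i|p|^2+c\,\phi_i^2|\nabla u^i|^2-C\phi_i|p|-C\phi_i^2|\nabla u^i| .
\]
We multiply it separately by the two summands of $a_\eps(u^i)$. For the summand $\eps$, Young's inequality gives the lower bound $-C1_{\{\phi_i>0\}}$. For the other summand, the negative terms are bounded by $C1_{\{\phi_i>0\}}$, and \eqref{elem} applies to the second positive term. Since $|\nabla(\phi_i^3)|\le C\phi_i^2(|\nabla u^i|+1)$, we obtain
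\[
Z_\eps(u^i):\nabla[V(x,u^i)]\ge c\,|\nabla(\phi_i^3)|-C\,1_{\{\phi_i>0\}} .
\]
Fix $j$, and put $A(k):=\sum_{i=1}^j\tau_i\Lb(\{G(\cdot,u^i)>k\})$. Summing \eqref{onesided} and using \eqref{timeterm}, we get
\[
\max_{i\le j}|\phi_i^3|_{L^1}+\sum_{i=1}^j\tau_i|\phi_i^3|_{W^{1,1}}\le C\,A(k).
\]
The H\"older and Sobolev inequalities give $\int_\Omega\psi^{1+1/N}\le C|\psi|_{W^{1,1}}|\psi|_{L^1}^{1/N}$ for $\psi\ge0$. Applying this to $\psi=\phi_i^3$, we find
\[
(k'-k)^{3(N+1)/N}A(k')\le C\,A(k)^{1+1/N}\qquad(k'>k\ge k_1).
\]
By Fact \ref{Stamp}, $A$ vanishes at $k_1+C\,A(k_1)^{1/(3N+3)}$. Since $A(k_1)\le t_j\Lb(\Omega)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAP}]
Apply Lemma \ref{step} inductively with $F_0=\F_\eps(u^0)$. This gives \eqref{discen}, and $t_i\to\infty$ because $\tau_i>\underline\tau$. Choose $T$ with $C_*(2T)^{1/(3N+3)}<\frac12(R^2-R_1^2)$. By Lemma \ref{confine}, $\operatorname{ess\,sup}d(u^i,w)<R$ if $t_i\le2T$. If $w$ is constant, then $u^i\in\K_{R_1}$ for all $i$. In either case, for $V\in\V$ and small $s$ of both signs, $P(u^i+sV(\cdot,u^i))$ belongs to $\K_R$. We differentiate \eqref{AP} at $s=0$ and use
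\[
\nabla u^i:\nabla[\Pi_{u^i}V(x,u^i)]=\nabla u^i:D_xV(x,u^i)+Q_V(x,u^i)[\nabla u^i].
\]
The result is \eqref{Eeps}.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Main Theorem \ref{main1}}

We normalize as in \eqref{normal}, and take $R_1$, $R$ and $T$ from Section 4. By Key-Lemma \ref{KL2}(II), there are $u^0_n\in\K_{R_1}$ with $u_n^0\to u_0$ in $L^2$. Choosing $\eps_n\to0$ so that $\eps_n<T$ and $\eps_n|\nabla u_n^0|_{L^2}^2\to0$, we also have
\begin{equation}\label{initial}
\limsup_{n\to\infty}\F_{\eps_n}(u_n^0)\le\F(u_0),\qquad \limsup_{n\to\infty}\,\sup_\Omega d(u_n^0,w)\le R_0 .
\end{equation}
Solve (AP)$_{\eps_n}$ from $u_n^0$ as in Theorem \ref{thAP}. Let $u_n$, $f_n$ and $Z_n$ take the values $u^i$, $f^i$ and $Z_{\eps_n}(u^i)$ on $(t_{i-1},t_i]$, with $u_n(0):=u_n^0$. Let $\hat u_n$ be the piecewise affine interpolation of the $u^i$ in $\R^L$. By \eqref{discen},
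\begin{equation}\label{apriori}
\sup_{t\le T}\F_{\eps_n}(u_n(t))+\int_0^T|f_n|_{L^2}^2\,dt\le C .
\end{equation}
Comparing a geodesic with its chord, we also have
\[
|\partial_t\hat u_n|\le|f_n|,\qquad|\partial_t\hat u_n-f_n|\le C\eps_n|f_n|^2 .
\]
Bounded subsets of $BV\cap L^\infty$ are precompact in $L^2$. Hence, by the Arzel\`a--Ascoli theorem, along a subsequence,
\begin{gather*}
\hat u_n(t)\to u(t)\ \text{ and }\ u_n(t)\to u(t)\quad\text{in }L^2(\Omega),\text{ uniformly in }t\in[0,T],\\
f_n\to\partial_tu\ \text{ and }\ Z_n\to Z\quad\text{weakly in }L^2((0,T)\times\Omega).
\end{gather*}
Key-Lemma \ref{KL2}(I) gives $u(t)\in W$ for all $t$, as well as (S0). Tangency of $f_n$ and $Z_n$ passes to the limit, and $|Z|\le1$ by \eqref{elem}. So $[u,Z,\partial_tu]$ is an admissible triplet at a.e. time.

Fix $V\in\V$, and put $\lambda_n(t):=\Lambda_{\eps_n}(u_n(t);V)$. These functions are uniformly bounded. By \eqref{Eeps},
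\begin{equation}\label{weaklim}
\lambda_n\to-\int_\Omega\bigl(\partial_tu\cdot V(x,u)+Z:D_xV(x,u)\bigr)dx\quad\text{weakly in }L^2(0,T).
\end{equation}
For $k\in\mathbb{N}$, let $E_{n,k}:=\{t\in(0,T)\mid|f_n(t)|_{L^2}\le k\}$. Suppose that $t\in E_{n,k}$ for infinitely many $n$. Along those $n$, Key-Lemma \ref{KL4} gives
\begin{equation}\label{goodtime}
\lambda_n(t)\to\Lambda(u(t);V),\qquad\F_{\eps_n}(u_n(t))\to\F(u(t)).
\end{equation}
By \eqref{apriori} and Fatou's lemma, a.e. $t$ has this property for some $k$. In particular, the bounded function $\Lambda(u(\cdot);V)$ is measurable. For fixed $k$, the function $1_{E_{n,k}}\bigl(\lambda_n-\Lambda(u(\cdot);V)\bigr)$ tends to zero at every $t$, while the complement of $E_{n,k}$ has measure at most $C/k^2$. Therefore $\lambda_n\to\Lambda(u(\cdot);V)$ in $L^1(0,T)$.

Comparing with \eqref{weaklim}, we obtain \eqref{varid} for this $V$ at a.e. time. As $\V$ is separable in $C^1_{\rm loc}$, the exceptional set can be chosen independently of $V$. Key-Lemma \ref{KL1} now gives (S1).

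Finally, summing \eqref{discen}, we have for $0\le s<t\le T$ and large $n$
\[
\F_{\eps_n}(u_n(t))+\int_{s+\eps_n}^t|f_n|_{L^2}^2\,d\varsigma\le\F_{\eps_n}(u_n(s))+2T\eps_n .
\]
If $s=0$, we use \eqref{initial} on the right. For a.e. $s>0$, we use \eqref{goodtime} along a subsequence depending on $s$. The left-hand side is lower semi-continuous by Key-Lemma \ref{KL2}(I). This proves \eqref{dissip}.\qed

\subsection{Proof of Main Theorem \ref{main2}}

For constant $w$, Theorem \ref{thAP} holds at all nodes. The preceding proof, with a diagonal argument, therefore gives a global solution satisfying \eqref{dissip}. The scheme does not depend on $R_1$. By \eqref{initial}, Theorem \ref{thAP} applies with any $R_1\in(R_0,R)$ once $n$ is large. This proves (A).

Let $\Gamma_D=\emptyset$. For $p\in\oB_{R_0}(q)$, put
\[
\psi:=1-\cos d(\cdot,p),\qquad h:=\cos d(\cdot,q),\qquad X:=h\nabla\psi-\psi\nabla h .
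\]
On $\oB_{R_0}(q)$ we have $|X(y)|\le C|y-p|$, and Fact \ref{comparison} gives
\[
Q_X=h\Hess\psi-\psi\Hess h\ge h(1-\psi)+\psi h=h\ge\cos R_0 .
\]
The ball is convex, so it contains the segments $[u^-,u^+]$. Hence \eqref{varid} yields, at a.e. time,
\[
\cos R_0\ \F(u)\le\Lambda(u;X)\le C\,|\partial_tu|_{L^2}\,|u-p|_{L^2}.
\]
Choose for $p$ a point of $\oB_{R_0}(q)$ that is nearest in $\R^L$ to the mean value $\bar u$ of $u(t)$. Then $|u-p|\le2|u-\bar u|$. Since $u$ is bounded and $\frac N{N-1}\le2$, the Sobolev--Poincar\'e inequality gives $|u-p|_{L^2}^2\le C\F(u)^{N/(N-1)}$. Thus
\begin{equation}\label{Loj}
|\partial_tu|_{L^2}^2\ge c\,\F(u)^{\frac{N-2}{N-1}}\quad\text{at a.e. time with }\F(u)>0 .
\end{equation}
Put $Y(s):=\int_s^\infty|\partial_tu|_{L^2}^2\,d\varsigma$. By \eqref{dissip}, $Y(s)\le\F(u(s))$ for $s=0$ and for a.e. $s$. Hence $Y'\le-c\,Y^{(N-2)/(N-1)}$ a.e. on $\{Y>0\}$, and $Y$ vanishes from the time $C\F(u_0)^{1/(N-1)}$ on. After that time $\partial_tu=0$, and \eqref{Loj} forces $\F(u)=0$. This proves (B).\qed

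\subsection{Proof of Main Theorem \ref{main3}}

Let $u$ be any solution. By Key-Lemma \ref{KL1}, \eqref{varid} holds at a.e. time, and we fix such a time. Let $v$ be an $M$-valued $C^1$-map near $\oO$ with $v=g$ on $\Gamma_D$. We test with $V(x,y):=-\log_yv(x)$. By Fact \ref{comparison}, $Q_V\ge1$ and $|D_xV|\le|\nabla v|$. So $\Lambda(u;V)\ge\F(u)$, and
\[
-\int_\Omega\partial_tu\cdot\log_uv\,dx+\F(u)\le\int_\Omega|\nabla v|\,dx .
\]
Since $\rad=\infty$, Key-Lemma \ref{KL2}(II) applies, after scaling, to every bounded $v\in BV(\Omega;M)$. For all such $v$, we deduce
\begin{equation}\label{EVI2}
-\int_\Omega\partial_tu\cdot\log_uv\,dx+\F(u)\le\F(v),
\end{equation}
which is \eqref{EVI}. The exceptional set of times does not depend on $v$. So we may use \eqref{EVI2} for $u_1$ with $v=u_2(t)$, and for $u_2$ with $v=u_1(t)$. Adding the two inequalities gives
\[
\frac12\frac d{dt}\int_\Omega d(u_1,u_2)^2dx=-\int_\Omega\bigl(\partial_tu_1\cdot\log_{u_1}u_2+\partial_tu_2\cdot\log_{u_2}u_1\bigr)dx\le0 .
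\]
This proves contraction and uniqueness. Global existence follows from Main Theorem \ref{main2}, because the data lie in some ball.\qed

\section{Appendix}

\subsection{Notations in BV-theory}

We refer to \cite[Chapter 3]{AFP}. Let $u\in BV(\Omega;\R^L)$ be bounded. The jump set $J_u$ is countably $\Hd$-rectifiable, with unit normal $\nu$ pointing to the side of $u^+$, and $\Hd(\Omega\setminus(\Omega_u\cup J_u))=0$. The diffuse part is $D^du=Du\res\Omega_u=\nabla u\,\Lb+D^cu$.

\begin{fact}[Chain rule, {\cite[Theorem 3.96]{AFP}}]
If $V$ is of class $C^1$, then $v=V(\cdot,u)$ belongs to $BV$. It has the one-sided limits $V(x,u^\pm)$ on $J_u$, and
\[
Dv\res\Omega_u=D_xV(x,u)\,\Lb+D_yV(x,\tilde u)\,\sigma_u\,|D^du| .
\]
\end{fact}

For an $M$-valued map, the choice $V=P$ shows that $\Pi_{\tilde u}\sigma_u=\sigma_u$.

\subsection{Pairing measures and normal traces}

\begin{fact}[cf. \cite{Anz,CF,ACM,CDC}]\label{DM}
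Let $b\in L^\infty(\Omega;\R^N)$, and let $\dv b$ be a finite measure in $\Omega$. Extend $b$ by zero.
\begin{itemize}
\item[(i)] $\dv b$ is a finite measure in $\R^N$, and it vanishes on $\Hd$-null sets.
\item[(ii)] On a countably $\Hd$-rectifiable set $S$ oriented by $\nu$, there are normal traces $[b\cdot\nu]^\pm$. They are linear in $b$ and bounded by $|b|_{L^\infty}$, and
\[
(\dv b)\res S=\bigl([b\cdot\nu]^+-[b\cdot\nu]^-\bigr)\Hd\res S .
\]
\item[(iii)] Let $v\in BV\cap L^\infty$, with precise representative $v^*$. Then $\dv(vb)$ is a finite measure, and $[vb\cdot\nu]^\pm=v^\pm[b\cdot\nu]^\pm$. The pairing $(b,Dv):=\dv(vb)-v^*\dv b$ has the absolutely continuous part $b\cdot\nabla v\,\Lb$.
\end{itemize}
\end{fact}

We apply this row by row to a matrix field $Z$ with $|Z|\le1$, and put $(Z,Dv):=\sum_\alpha(Z^\alpha,Dv^\alpha)$. Applying (ii) to $Z^\top e$ for unit vectors $e$ gives $|[Z\nu]^\pm|\le1$. On $\Gamma$, the outer trace vanishes by (iii) with $v=1_\Omega$, and the inner trace is denoted by $[Zn_\Gamma]$.

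Mollifications $v_\ell$ of $v$ converge to $v^*$ boundedly and $\Hd$-a.e. By (i), $(Z,Dv)$ is therefore the distributional limit of $Z:\nabla v_\ell$. Hence
\begin{equation}\label{pairbound}
|(Z,Dv)|\le|Dv|\quad\text{in }\Omega .
\end{equation}
For $v=V(\cdot,u)$, items (i)--(iii) combine into the following Gauss--Green formula in $\R^N$:
\begin{equation}\label{GG}
\begin{aligned}
\dv(Z^\top v)={}&\bigl(V(x,\tilde u)\cdot\dv Z+(Z,Dv)\bigr)\res\Omega_u\\
&+\bigl(V(x,u^+)\cdot[Z\nu]^+-V(x,u^-)\cdot[Z\nu]^-\bigr)\Hd\res J_u\\
&-V(x,u_{|\Gamma})\cdot[Zn_\Gamma]\,\Hd\res\Gamma .
\end{aligned}
\end{equation}

\subsection{An iteration lemma}

\begin{fact}[{\cite[Chapter II, Lemma B.1]{KS}}]\label{Stamp}
Let $\alpha>0$ and $\beta>1$. Let $A:[k_1,\infty)\to[0,\infty)$ be nonincreasing, with $(k'-k)^\alpha A(k')\le C_0A(k)^\beta$ for $k'>k\ge k_1$. Then $A(k_1+D)=0$, where $D^\alpha=2^{\alpha\beta/(\beta-1)}C_0A(k_1)^{\beta-1}$.
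\end{fact}

\end{document}
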